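\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\D}{\Delta}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Frac}{Frac}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
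\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Volumes of rank one foliations with pluricanonical sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(\cF,\D)$ be a log canonical foliated pair of rank 1 with standard coefficients on a projective variety of dimension $n$, with $K_\cF+\D$ nef and big. Suppose that $m(K_\cF+\D)$ has a non-zero section on every invariant subvariety of dimension at least two which is not contained in the singular locus. We show that its volume lies in a DCC set depending only on $n$ and $m$.

In particular, in each dimension the volumes of such pairs satisfy the DCC on all varieties which are finite over an abelian variety. We also obtain a sharp lower bound for the volume.
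\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The volumes of log canonical pairs of fixed dimension, with coefficients in a DCC set, satisfy the descending chain condition \cite{HMX}. The proof goes through birational boundedness, which is false for foliations \cite{Lu,Pas}. We show that in rank 1 boundedness can be replaced by the existence of pluricanonical sections.

A divisor has \emph{standard coefficients} if these lie in $\{1-\frac1r: r\in\Z_{>0}\}\cup\{1\}$.

\begin{theorem}\label{thm:main}
Fix positive integers $n$ and $m$. There is a DCC set $\mathcal V_{n,m}\subset\Q_{>0}$ with the following property. Let $X$ be a normal projective variety of dimension $n$ and let $(\cF,\D)$ be a rank 1 foliated pair on $X$. Assume that:
\begin{enumerate}
\item $(\cF,\D)$ is log canonical and $\D$ has standard coefficients;
\item $K_\cF+\D$ is nef and big;
\item for every invariant subvariety $V\subseteq X$ with $\dim V\ge2$ and $V\not\subset\Sing(\cF,\D)$, with normalisation $\nu\colon V^\nu\to X$, we have
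\[
H^0\big(V^\nu,\lfloor m\,\nu^*(K_\cF+\D)\rfloor\big)\ne0 .
\]
\end{enumerate}
Then $(K_\cF+\D)^n\in\mathcal V_{n,m}$.
\end{theorem}

Singular points, leaves and invariant subvarieties are defined on index one covers, see Section \ref{s:sing}. Condition (3) holds, for instance, if the base locus of $m(K_\cF+\D)$ contains no leaf. A single section may be enough for this. We assume nothing about the singularities of $X$, the Cartier index of $K_\cF+\D$, the divisor $K_X$, or the algebraicity of the leaves.

\subsection{DCC of volumes}

The following question is attributed to Pereira in \cite[Question 1.2]{ST}; see also \cite[Question 0.4]{HL}.

\begin{question}\label{q:P}
Fix the dimension, the rank and a DCC set of coefficients. Do the volumes of log canonical foliated pairs with $K_\cF+\D$ nef and big satisfy the DCC?
\end{question}

In arbitrary dimension, most results concern algebraically integrable foliations. They assume that the leaves have bounded volume \cite{HJLL}, that the foliations are birationally bounded \cite{Fan}, or, for a lower bound, that the fibres are reduced \cite{CPT}. Without algebraic integrability, Spicer and Tasin \cite[Corollary 1.3]{ST} gave a positive answer for rank 1 and reduced boundary on log homogeneous varieties, where the logarithmic \emph{tangent} bundle is globally generated. Theorem \ref{thm:main} gives a positive answer when the logarithmic \emph{cotangent} bundle is globally generated, and on every variety which is finite over such a one.

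\begin{corollary}[DCC of volume]\label{cor:cot}
Let $(X,\cF,\D)$ satisfy (1) and (2) of Theorem \ref{thm:main}. If $X$ has a finite morphism to an abelian variety, then $(K_\cF+\D)^n\in\mathcal V_{n,1}$.

More generally, let $(Y,B)$ be an snc pair with $\mathrm{Sym}^m\Omega^1_Y(\log B)$ globally generated, and let $f\colon X\to Y$ be a morphism with $f(X)\not\subset B$. Assume that every component of $f^{-1}(B)$ is invariant or lies in $\lfloor\D\rfloor$, and that the leaves contracted by $f$ lie in a closed subset of dimension at most one. Then $(K_\cF+\D)^n\in\mathcal V_{n,m}$.
\end{corollary}

The set does not depend on $Y$ or on the degree of $f$. Even for bounded volume, this class is birationally unbounded and its volumes accumulate, see Example \ref{ex:unb}.

\begin{corollary}[Foliations with few invariant subvarieties]\label{cor:few}
Let $(X,\cF,\D)$ satisfy (1) and (2) of Theorem \ref{thm:main}, with $n\ge3$. Assume that every invariant subvariety $V$ with $2\le\dim V<n$ lies in $\Sing(\cF,\D)$. If $H^0(X,\lfloor m(K_\cF+\D)\rfloor)\ne0$, then $(K_\cF+\D)^n\in\mathcal V_{n,m}$. This applies with $m=1$ whenever $X$ has a non-constant morphism to an abelian variety.
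\end{corollary}

\subsection{Lower bounds}

Explicit bounds in terms of plurigenera are known on surfaces. L\"u and Tan \cite{LT} proved that the volume is at least $1/2$ if $h^0(K_\cF)\ge2$, and Xu \cite{Xu} treated the case $h^0(mK_\cF)\ge2$. Guo, Hu and L\"u \cite{GHL} proved the sharp bound $1/6$ if $h^0(K_\cF)\ge1$, and announced an extension to higher plurigenera. These proofs use the Zariski decomposition on a surface. Our method gives a bound in every dimension.

\begin{corollary}[Sharp lower bound]\label{cor:sharp}
Let $(X,\cF,\D)$ satisfy (1) and (2) of Theorem \ref{thm:main}. If the base locus of $m(K_\cF+\D)$ contains no invariant subvariety, then
\[
(K_\cF+\D)^n\ge\frac1{m(m+1)\cdots(m+n)} .
\]
For $m=1$ the bound $1/(n+1)!$ is attained with $\D=0$, for every $n\ge2$.
\end{corollary}

\subsection{Sketch of proof}

Set $L=K_\cF+\D$. Locally on $X$, the foliation lifts to a derivation $\partial$ of degree one of the algebra $\cA=\bigoplus_k\cO_X(\lfloor kL\rfloor)$. Given a section $s$, we deform $\cA$ to the normal cone of the ideal $(s,\partial s,\partial^2s,\dots)$. This preserves the volume, and the derivation survives. Condition (3), together with log canonicity, allows us to repeat the operation on each component of the cone. At the end, $L^n$ is a sum of multiplicities of graded domains which are generated in bounded degree \emph{as differential algebras}.

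These domains are not generated in bounded degree as algebras. However, when the multiplicity is bounded, they are determined by differential equations which vary in a bounded family. The multiplicity can only drop under specialisation, and the DCC follows.

As an illustration, take $L=K_{\mathbb P^1}+[0]+[\infty]+(1-\frac1r)[1]$ with $r\ge2$, and $s=dx/x$. The resulting domain is generated by $s=z^{r-1}T$ and its derivatives under $\partial=T\partial_z$, where $\deg z=0$ and $\deg T=1$. It needs $r$ generators and has multiplicity $1-\frac1r$. Yet it is determined by the equation
\[
s\,\partial^2s=\tfrac{r-2}{r-1}(\partial s)^2,
\]
in which $r$ appears only through a coefficient.

The iterated degeneration is in the spirit of the St\"uckrad--Vogel algorithm and of \cite[Chapters 5 and 6]{Ful}. The count of transcendence degrees in Section \ref{s:diff} is standard in differential algebra. Differentiated sections have also been used to bound volumes of hyperelliptic fibrations by L\"u and Zhang \cite{LZ}, following Olver.

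We do not settle Question \ref{q:P} in general. The argument says nothing about foliations with no sections of bounded degree, and so leaves open the case of arbitrary fibred surfaces. Nor do we claim that it recovers \cite[Corollary 1.3]{ST}. The assumptions on the rank and on the coefficients are needed to construct $\partial$. This suggests the following.

\begin{question}
Does the conclusion of Theorem \ref{thm:main} hold if (3) is required only for $V=X$? Is there a version in higher rank?
\end{question}

\section{Singularities and invariant subvarieties}\label{s:sing}

\textbf{Notations.}
The ground field is $\C$. Throughout, $X$ is a normal projective variety of dimension $n$ and $\cF$ is a rank 1 foliation on $X$. The divisor $\D$ has standard coefficients and no invariant component, and $L=K_\cF+\D$ is $\Q$-Cartier. The base locus of $mL$ is the intersection of the sets $\Supp(\dv f+mL)$ for $0\ne f\in H^0(X,\lfloor mL\rfloor)$.

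Fix a rational vector field $v$ generating $\cF$. For a prime divisor $E$ over $X$ with uniformiser $t$, let $l_E$ be the integer such that $t^{l_E}v$ generates the foliation at the generic point of $E$. We take $K_\cF=\sum_{P\subset X}l_PP$. Put $\varepsilon(E)=0$ if $E$ is invariant and $\varepsilon(E)=1$ otherwise. Then
\begin{equation}\label{eq:ord}
\min_{f\in\C(X)^*}\ord_E\frac{v(f)}f=-l_E-\varepsilon(E).
\end{equation}
The pair is log canonical if $l_E-\ord_EL\ge-\varepsilon(E)$ for all $E$, that is, if
\begin{equation}\label{eq:lc}
\min_{f\in\C(X)^*}\ord_E\frac{v(f)}f+\ord_EL\le0\qquad\text{for all }E.
\end{equation}

We use two theorems of Seidenberg \cite{Sei66,Sei67}. Let $\partial$ be a derivation of a finitely generated $\C$-algebra $A$.
\begin{enumerate}
\item[(S1)] If $A$ is a domain, then $\partial$ preserves its normalisation.
\item[(S2)] The minimal primes over a $\partial$-stable ideal are $\partial$-stable.
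\end{enumerate}

\subsection{Lifting the foliation}

Consider the finitely generated sheaf of graded algebras
\[
\cA=\bigoplus_{k\ge0}\cO_X(\lfloor kL\rfloor)T^k\subset\C(X)[T].
\]
On any graded algebra, $\theta$ denotes the Euler derivation, which is multiplication by $k$ in degree $k$. Fix $p>0$ with $pL$ Cartier, and a finite cover of $X$ by affine open sets $U$ on which $pL=-\dv h_U$. Thus $u=h_UT^p$ generates $\cA_p|_U$. Let $\partial_U$ be the derivation of $\C(X)(T)$ such that $\partial_U f=v(f)T$ for $f\in\C(X)$ and $\partial_Uu=0$.

\begin{lemma}\label{lem:lift}
The derivation $\partial_U$ has degree one and preserves $\cA|_U$. On overlaps,
\begin{equation}\label{eq:glue}
\partial_U-\partial_{U'}=\psi_{UU'}\theta\qquad\text{with }\psi_{UU'}\in\cA_1(U\cap U').
\end{equation}
\end{lemma}

\begin{proof}
Let $fT^k$ be a non-zero local section of $\cA$ and put $g=f^p/h_U^k$. Then
\[
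\partial_U(fT^k)=\frac1p\,\frac{v(g)}g\,fT^{k+1}.
\]
Let $P$ be a prime divisor, let $b$ be its coefficient in $\D$, and put $c=\frac1p\ord_Pg=\ord_Pf+k(l_P+b)\ge0$. We need
\[
\ord_P(v(g)/g)+l_P+b+c\ge0 .
\]
If $P$ is invariant or $c=0$, then $\ord_P(v(g)/g)\ge-l_P$, which suffices. Otherwise $\ord_P(v(g)/g)\ge-l_P-1$, and we need $b+c\ge1$. This is clear if $b=1$. If $b=1-\frac1r$, it holds because $c$ is a positive element of $\frac1r\Z$.

Finally, \eqref{eq:glue} holds with $\psi_{UU'}=\frac1p\frac{v(h)}hT$, where $h=h_{U'}/h_U$ is a unit.
\end{proof}

The scheme $\tilde U=\Spec\cA(U)/(u-1)$ is the cyclic cover of $U$ associated with $L$. It is normal, possibly disconnected, and $U=\tilde U/\mu_p$. The derivation $\partial_U$ induces the vector field $\tilde v=Tv$ on $\tilde U$. For a subvariety $V\subseteq X$ we write $\tilde V$ for its reduced preimage in $\tilde U$.

We say that $V$ is \textbf{invariant} if $\tilde v$ preserves the ideal of $\tilde V$. A \textbf{leaf} is the image of a non-constant integral curve of $\tilde v$. The \textbf{singular locus} $\Sing(\cF,\D)$ is the image of the set of points $y\in\tilde U$ with $\tilde v(\cO_{\tilde U})\subset\fm_y$. These notions do not depend on the choices, and they are the usual ones when $X$ is smooth and $\D=0$. A closed point is invariant if and only if it is singular.

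Since $\Proj\cA=X$, a subvariety $V$ corresponds to a sheaf of homogeneous prime ideals $\fp_V\subset\cA$. It is generated by the homogeneous sections vanishing on $\tilde V$. Hence $V$ is invariant if and only if the $\partial_U$ preserve $\fp_V$. Put $\cA_V=\cA/\fp_V$ and let $\cA_V^\nu$ be its normalisation, which is again graded.

\begin{definition}
Let $k\ge1$. A \textbf{section of degree $k$ on $V$} is a non-zero element of $H^0(X,(\cA^\nu_V)_k)$.
\end{definition}

If $V$ is not contained in the base locus of $kL$, then it has a section of degree $k$.

Suppose that $V$ is invariant and $V\not\subset\Sing(\cF,\D)$. Then $\tilde v$ is non-zero on $\tilde V$, hence on $\C(V)$. So $v(g)T\notin\fp_V$ for some local regular function $g$. After replacing $v$ by $v/v(g)$ we have $V\not\subset\Supp L$. The $\Q$-divisor $\nu^*L$ on $V^\nu$ is then defined, uniquely up to linear equivalence, and
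\begin{equation}\label{eq:AV}
\cA_V^\nu=\bigoplus_{k\ge0}\nu_*\cO_{V^\nu}(\lfloor k\,\nu^*L\rfloor)T^k .
\end{equation}
Indeed, the right hand side is normal, is integral over $\cA_V$, and has the same fraction field. Thus condition (3) of Theorem \ref{thm:main} asks for a section of degree $m$ on $V$.

\subsection{Sections on the singular locus}

The lower bound in the next lemma is the criterion of McQuillan and Panazzolo \cite[Fact I.ii.4]{MP}. We include a proof, as we allow a boundary.

\begin{lemma}\label{lem:eigen}
Assume that $(\cF,\D)$ is log canonical and let $y\in\tilde U$ be a zero of $\tilde v$. Let $\Lambda_y\subset\C$ be the additive group generated by the eigenvalues of $\tilde v$ on $\fm_y/\fm_y^2$. Then $1\le\operatorname{rank}\Lambda_y\le n$.
\end{lemma}

\begin{proof}
Let $A$ be the ring of a small connected affine neighbourhood of $y$ and put $\fm=\fm_y$. Let $(\mathfrak f_k)_{k\in\Z}$ be a decreasing multiplicative filtration of $A$ by ideals, with $\mathfrak f_0=A$ and $\mathfrak f_1=\fm$, whose Rees algebra $\bigoplus\mathfrak f_kt^{-k}$ is finitely generated. Suppose that $\tilde v(\mathfrak f_k)\subset\mathfrak f_{k+c}$ for all $k$, where $c\in\{0,1\}$. We claim that there is a divisorial valuation $w$ centred at $y$ such that
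\begin{equation}\label{eq:w}
w(\tilde vf)\ge w(f)+c\qquad\text{for all }f\in\Frac A .
\end{equation}
Indeed, $t^{-c}\tilde v$ is a derivation of the Rees algebra which kills $t$. By (S1) and (S2), it preserves the normalisation and any minimal prime over $t$ there. So it does not decrease the corresponding discrete valuation. We take for $w$ the restriction of this valuation to $\Frac A$. It is positive on $\fm$, and a non-trivial restriction of a divisorial valuation is divisorial.

Suppose that $\tilde v$ is nilpotent on $\fm/\fm^2$. Choose generators $x_1,\dots,x_N$ of $\fm$ with $\tilde v(x_i)\in(x_{i+1},\dots,x_N)+\fm^2$. Give $x_i$ the weight $N+i$, and let $\mathfrak f_k$ be generated by the monomials of weight at least $k$. The claim applies with $c=1$. On $\tilde U$ we have $h_UT^p=1$, so $w(T)=w(L)$. Hence $w(v(f)/f)+w(L)>0$ for all $f\in\C(X)^*$, contradicting \eqref{eq:lc}. Therefore $\Lambda_y\ne0$.

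Now apply the claim with $\mathfrak f_k=\fm^k$ and $c=0$. The ideals $\mathfrak a_k=\{f\in A:w(f)\ge k\}$ are stable under $\tilde v$. So $\tilde v$ acts on the domain $\bigoplus\mathfrak a_k/\mathfrak a_{k+1}$, which has finite dimensional graded pieces and transcendence degree at most $n$. Izumi's theorem \cite{Rees} says that $w\le C\ord_{\fm}$ on $A$ for some constant $C$. Hence $\mathfrak a_k\subset\fm^2$ for large $k$, and every eigenvalue on $\fm/\fm^2$ is an eigenvalue on this domain. Eigenvectors with $\Q$-linearly independent eigenvalues are algebraically independent, because the monomials in them are non-zero eigenvectors with distinct eigenvalues. Thus $\operatorname{rank}\Lambda_y\le n$.
\end{proof}

\begin{proposition}\label{prop:sing}
If $(\cF,\D)$ is log canonical, then every subvariety $V\subset\Sing(\cF,\D)$ has a section of degree at most $3^{n^2}$.
\end{proposition}

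\begin{proof}
Put $\fp=\fp_V$ and $F=\Frac\cA_V$. We have $\partial_U(\cA)\subset\fp$. Applying \eqref{eq:glue} to $u$ gives $\psi_{UU'}\in\fp$. So the $\partial_U$ glue to an $\cA_V$-linear endomorphism $\Phi$ of $\fp/\fp^2$ of degree one.

Let $\chi(\lambda)$ be the characteristic polynomial of $\Phi\otimes F$. It is homogeneous if $\lambda$ is given degree one. Its roots are integral over $\cA_V$, since $\fp/\fp^2$ is a finite module. Hence every monic irreducible factor of $\chi$ has coefficients in $H^0(X,\cA_V^\nu)$. Such a factor is homogeneous, because it divides a homogeneous element of a graded domain. It therefore suffices to find a non-zero root of degree at most $3^{n^2}$ over $F$: the constant term of its minimal polynomial is the required section.

Let $\Lambda$ be the additive group generated by the roots in a splitting field. The open set $\{u\ne0\}$ of $\Spec\cA(U)$ has the \'etale cover $\tilde U\times\mathbb G_m$, on which $\partial_U=z\tilde v$, where $z$ is the coordinate of $\mathbb G_m$. At a general point $y\in\tilde V$, the conormal space of $\tilde V$ is a subspace of $\fm_y/\fm_y^2$ containing the image of $\tilde v$. So the non-zero eigenvalues of $\Phi$ at $(y,z)$ are $z$ times those of $\tilde v$ on $\fm_y/\fm_y^2$. As $\Lambda$ is countable, none of its non-zero elements specialises to zero over a very general $(y,z)$. Thus $\Lambda\cong\Lambda_y$.

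By Lemma \ref{lem:eigen}, $\Lambda\cong\Z^\rho$ with $1\le\rho\le n$. The Galois group of $\chi$ acts faithfully on $\Lambda$. By Minkowski's lemma a finite subgroup of $\mathrm{GL}_\rho(\Z)$ embeds in $\mathrm{GL}_\rho(\Z/3)$, so this group has order at most $3^{n^2}$.
\end{proof}

\subsection{Sections on invariant curves}

\begin{proposition}\label{prop:curve}
There is an integer $N(n)\ge3^{n^2}$ with the following property. If $(\cF,\D)$ is log canonical and $L$ is nef, then every invariant curve $V$ has a section of degree at most $N(n)$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:sing} we may assume that $V\not\subset\Sing(\cF,\D)$. Let $C=V^\nu$ and choose $v$ as in \eqref{eq:AV}. It restricts to a non-zero rational vector field on $C$, whose dual form defines a canonical divisor $K_C$. Write $\nu^*L=K_C+B$.

Let $x\in C$. Choose a point over $x$ on the normalisation of $\tilde V$. Let $r$ be its ramification index over $C$, and let $j\ge0$ be the order of vanishing of $\tilde v$ at it. Comparing orders in $\tilde v=Tv$ shows that the coefficient of $x$ in $B$ is $1+(j-1)/r$. If $j=0$ it is standard. If $j\ge1$, then $\nu(x)$ is a singular point. Proposition \ref{prop:sing}, applied to this point, shows that $qL$ is Cartier at $\nu(x)$ for some $q\le3^{n^2}$. Hence the coefficients of $B$ lie in the DCC set
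\[
I=\{1-\tfrac1r:r\in\Z_{>0}\}\cup\{\tfrac aq:a,q\in\Z_{>0},\ a\ge q,\ q\le3^{n^2}\}.
\]

If $C$ has positive genus, then $\lfloor K_C+B\rfloor$ has a section. Suppose that $C=\mathbb P^1$, so that $\deg B\ge2$. If $B$ has at least four components, then $\lfloor2(K_C+B)\rfloor$ has a section. Otherwise its coefficients form a triple in $I^3$ with sum at least $2$. As $I$ is a DCC set, the set of such triples has finitely many minimal elements for the product order. If $k$ is a common denominator for them, then $\deg\lfloor kB\rfloor\ge2k$. So $V$ has a section of degree $k$, and $k$ depends only on $n$.
\end{proof}

\section{Some differential algebra}\label{s:diff}

Let $R=\bigoplus_{k\ge0}R_k$ be a finitely generated graded domain of dimension $d\ge1$ with $R_0=\C$. Its multiplicity is the positive rational number
\[
e(R)=\lim_{N\to\infty}\frac{d!}{N^d}\sum_{k\le N}\dim R_k .
\]
Adjoining an indeterminate of degree $a$ divides the multiplicity by $a$. If $R'\subset R$ is a finitely generated graded subalgebra of the same dimension, then
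\begin{equation}\label{eq:sub}
e(R)\ge[\Frac R:\Frac R']\,e(R'),
\end{equation}
because $R$ contains a free graded $R'$-module of that rank.

\begin{definition}
Let $\partial$ be a derivation of $R$ of degree one. We say that $(R,\partial)$ is \textbf{$m$-generated} if $R$ is generated as an algebra by the elements $\partial^jy$ with $j\ge0$ and $y\in R_1\oplus\dots\oplus R_m$. We write $\cE(d,m)$ for the set of multiplicities of $m$-generated domains of dimension $d$.
\end{definition}

Here $R$ is finitely generated by assumption, but the number of derivatives needed to generate it is not bounded.

\begin{theorem}\label{thm:diff}
The set $\cE(d,m)$ satisfies the DCC. Its elements are at least $1/\big(m(m+1)\cdots(m+d-1)\big)$.
\end{theorem}

\begin{proof}
\textbf{Step 1: the lower bound.}
Let $R$ be $m$-generated, with fraction field $K$. Choose a homogeneous basis $y_1,\dots,y_a$ of $R_1\oplus\dots\oplus R_m$. Let $K_j\subset K$ be the subfield generated by their derivatives of order at most $j$. If $K_{j+1}$ is algebraic over $K_j$, then differentiating minimal polynomials shows that $\partial$ preserves the algebraic closure of $K_j$ in $K$. That closure is then equal to $K$. Hence $K_j$ has transcendence degree at least $\min\{j+1,d\}$.

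We can therefore choose a transcendence basis $x_1,\dots,x_d$ of $K$ such that $x_b$ is a derivative of order at most $b-1$ of one of $y_1,\dots,y_a$. By \eqref{eq:sub},
\begin{equation}\label{eq:low}
e(R)\ge\frac{[K:\C(x_1,\dots,x_d)]}{m(m+1)\cdots(m+d-1)} .
\end{equation}

\medskip
\textbf{Step 2: a bounded model.}
Suppose that $e(R)\le C$. We first bound $a$. Let $k\le m$ and $h=\dim R_k>0$. The algebra $\C[R_k]$ is the coordinate ring of a non-degenerate subvariety of $\mathbb P^{h-1}$, of dimension $d'-1$ say. Its degree is at least $h-d'+1$, so $e(\C[R_k])\ge(h-d'+1)/k^{d'}$. Adjoin $d-d'$ of the $x_b$ which are algebraically independent over this algebra. Then \eqref{eq:sub} gives $h\le d+C'$, where $C'=C(m+d)^d$.

Next, $[K:K_{d-1}]\le C'$ by \eqref{eq:low}. If $K_j=K_{j+1}$, then $K_j=K$. Hence $K=K_{j_0}$ for $j_0=d+\lceil C'\rceil$. Let $y_1,\dots,y_\ell$ be the list of all derivatives of order at most $j_0$ of $y_1,\dots,y_a$. It has bounded length, and it contains every $x_b$ and every $\partial x_b$. The variety
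\[
Z=\Spec\C[y_1,\dots,y_\ell]\subset\mathbb A^\ell
\]
has function field $K$. Polynomials of ordinary degree at most $N$ in $y_1,\dots,y_\ell$ lie in $\bigoplus_{k\le(m+j_0)N}R_k$. So $\deg Z\le(m+j_0)^dC$, and the subvarieties $Z$ belong to a bounded family.

\medskip
\textbf{Step 3: the derivation in families.}
Suppose that $R^1,R^2,\dots$ are $m$-generated of dimension $d$, with strictly decreasing multiplicities. Let $Z_i$ be the variety attached to $R^i$ in Step 2. Passing to a subsequence, we may assume that $a$, $\ell$, the weights of the coordinates, and the positions of $x_b$ and $\partial x_b$ in the list do not depend on $i$.

There are a reduced scheme $W$ of finite type, a closed subscheme $\mathcal Z\subset\mathbb A^\ell\times W$ and closed points $w_i\in W$ with $\mathcal Z_{w_i}=Z_i$. Replace $W$ by a minimal closed subset which contains $w_i$ for infinitely many $i$, and discard the other indices. Then $W$ is irreducible, and every non-empty open subset contains $w_i$ for all large $i$. So we may shrink $W$, at the cost of finitely many indices.

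We may thus assume that $W$ is affine and that $\mathcal Z=\Spec A$ is flat over $W$, with geometrically integral fibres of dimension $d$. As the $Z_i$ are dense in $\mathcal Z$, the domain $A$ is graded. Its graded pieces are finite locally free $\cO(W)$-modules. The map $(x_1,\dots,x_d)\colon\mathcal Z\to\mathbb A^d\times W$ is \'etale at the general point of each $Z_i$. Choose a homogeneous $f\ne0$ in $A$ such that it is \'etale on $\Spec A_f$. Shrink $W$ so that $f$ is non-zero on every fibre.

By \'etaleness, there is a unique $\cO(W)$-derivation $\partial$ of $A_f$ which sends each $x_b$ to the coordinate in the position of $\partial x_b$. It has degree one. Over $w_i$ it induces the given derivation of $\Frac R^i$, since the two agree on a transcendence basis.

\medskip
\textbf{Step 4: semicontinuity.}
Fix an index $i_0$ with $w_{i_0}\in W$. As $R^{i_0}$ is finitely generated, it is generated by the derivatives of order at most $J$ of $y_1,\dots,y_a$, for some $J\ge d$. Let $S\subset A_f$ be the $\cO(W)$-subalgebra generated by the same derivatives. Let $S^i\subset R^i$ be its image in the fibre of $A_f$ over $w_i$. Then $S^{i_0}=R^{i_0}$, and every $S^i$ has dimension $d$.

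For each $k$, the module $S_k$ is spanned by finitely many elements of a finite locally free module $f^{-c}A_{k+c\deg f}$. The rank of a matrix cannot increase under specialisation. Hence
\begin{equation}\label{eq:sc}
\dim R^{i_0}_k\le\operatorname{rank}_{\cO(W)}S_k\qquad\text{for all }k.
\end{equation}
On the other hand, $\Spec S\to W$ is of finite type, and its generic fibre is geometrically integral of dimension $d$. So over a non-empty open subset it is flat, with integral fibres of dimension $d$. For $w_i$ in this subset, $S\otimes\C(w_i)\to S^i$ is a surjection of finitely generated domains of the same dimension, hence an isomorphism. Thus, for all large $i$, we have $\operatorname{rank}S_k=\dim S^i_k\le\dim R^i_k$ for all $k$. Together with \eqref{eq:sc} this gives $e(R^{i_0})\le e(R^i)$, a contradiction.
\end{proof}

\section{Algebras associated to foliations}\label{s:cone}

In this section we express $L^n$ as a sum of the multiplicities studied in Section \ref{s:diff}. We do not assume that $L$ is nef or that $(\cF,\D)$ is log canonical.

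\begin{theorem}\label{thm:sum}
Assume that every invariant subvariety of $X$, including $X$, has a section of degree at most $m$. Then $L^n$ is a finite, possibly empty, sum of elements of $\cE(n+1,m)$.
\end{theorem}

\subsection{Multiplicities of sheaves of algebras}

Let $\cS=\bigoplus_{k\ge0}\cS_k$ be a finitely generated sheaf of graded $\cO_X$-algebras with coherent graded pieces, such that $\dim\Spec\cS\le n+1$. Let $\cM$ be a finitely generated graded $\cS$-module. For large $k$, the function $\chi(X,\cM_k)$ is a quasi-polynomial of degree less than the dimension of $\Supp\cM\subset\Spec\cS$. This follows from relative Serre vanishing and the polynomiality of Euler characteristics on the projective scheme $\Proj\cS$, after passing to a Veronese subalgebra. So we can define
\[
e(\cM)=\lim_{N\to\infty}\frac{(n+1)!}{N^{n+1}}\sum_{k\le N}\chi(X,\cM_k).
\]
Asymptotic Riemann--Roch gives $e(\cA)=L^n$.

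The number $e(\cM)$ is additive in exact sequences and vanishes if $\dim\Supp\cM\le n$. It does not change if we shift the grading or tensor with a line bundle on $X$. Since $X$ is projective, $\cM$ has a finite filtration whose quotients are shifts and twists of sheaves $\cS/\fq$, with $\fq$ a homogeneous prime. Therefore
\begin{equation}\label{eq:assoc}
e(\cS)=\sum_\fq\operatorname{length}(\cS_\fq)\,e(\cS/\fq),
\end{equation}
where $\fq$ runs over the $(n+1)$-dimensional components of $\Spec\cS$.

\subsection{Degeneration along differential ideals}

\begin{definition}
A finitely generated sheaf $\cS$ of graded $\cA$-algebras is \textbf{admissible} if:
\begin{enumerate}
\item[(a)] $\Spec\cS$ is integral of dimension $n+1$;
\item[(b)] each $\cS|_U$ is equipped with a derivation $\partial_U$ of degree one, compatible with the one on $\cA|_U$, and these satisfy \eqref{eq:glue};
\item[(c)] there are homogeneous global sections $s_1,\dots,s_a$ of $\cS$, with degrees between $1$ and $m$, such that the $\partial_U^js_i$ with $j\ge0$ generate $\cS|_U$ as an $\cA|_U$-algebra.
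\end{enumerate}
\end{definition}

The map $\cA\to\cS$ need not be injective. Its kernel $\fp(\cS)$ is a homogeneous prime which is stable under the $\partial_U$. So either it contains $\cA_+=\bigoplus_{k>0}\cA_k$, or it is $\fp_V$ for an invariant subvariety $V$. We treat the two cases in turn.

\begin{lemma}\label{lem:end}
If $\cS$ is admissible and $\fp(\cS)\supset\cA_+$, then $e(\cS)$ is a non-negative integer multiple of an element of $\cE(n+1,m)$.
\end{lemma}

\begin{proof}
The $\psi_{UU'}$ map to zero in $\cS$, so the $\partial_U$ glue to a derivation $\partial$ of $\cS$. Let $R\subset H^0(X,\cS)$ be the $\C$-subalgebra generated by all the $\partial^js_i$. It is a graded domain with $R_0=\C$.

The sections $\partial^js_i$ generate $\cS$ over $\cO_X$, and so do finitely many of them. Let $R'\subset R$ be the $\C$-algebra generated by such a finite set. Then $\Spec\cS$ is closed in $X\times\Spec R'$, hence proper over $\Spec R'$. It follows that each $H^q(X,\cS)$ is a finite $R'$-module. In particular $R$ is finite over $R'$. So $R$ is finitely generated, and it is $m$-generated by construction.

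The morphism $\pi\colon\Spec\cS\to\Spec R$ is proper and dominant. If $\dim R\le n$, then $\sum_{k\le N}h^q(X,\cS_k)=O(N^n)$ for all $q$, and $e(\cS)=0$. Otherwise $\pi$ is generically finite. Then $H^q(X,\cS)$ is a torsion $R$-module for $q>0$, and $H^0(X,\cS)$ has rank $\deg\pi$. Hence $e(\cS)=\deg\pi\cdot e(R)$.
\end{proof}

\begin{lemma}\label{lem:step}
Let $\cS$ be admissible with $\fp(\cS)=\fp_V$, and suppose that $V$ has a section $s$ of degree at most $m$. Then $e(\cS)$ is a finite sum of numbers $e(\cS')$, where each $\cS'$ is admissible and $\fp(\cS')\supsetneq\fp(\cS)$.
\end{lemma}

\begin{proof}
We have $\cA_V\subset\cS$, so we can view $s$ as a global section of the normalisation $\cS^\nu$. By (S1) the $\partial_U$ preserve $\cS^\nu$, and \eqref{eq:glue} continues to hold. By induction on $j$,
\begin{equation}\label{eq:tri}
\partial_{U'}^js\in\sum_{i\le j}\cA\cdot\partial_U^is\qquad\text{on }U\cap U'.
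\end{equation}

Let $\cS^+\subset\cS^\nu$ be the subalgebra generated by $\cS$ and all the $\partial_U^js$. Let $\cI\subset\cS^+$ be the ideal generated by all the $\partial_U^js$. By \eqref{eq:tri} both are globally defined, and both are stable under the $\partial_U$. As $\cS^+$ is finite and birational over $\cS$, we have $e(\cS^+)=e(\cS)$. Consider the algebra of the normal cone
\[
\cG=\bigoplus_{c\ge0}\cI^c/\cI^{c+1},
\]
with the grading inherited from $\cS^+$. It is finitely generated, and its spectrum has dimension $n+1$. The ideal $\cI$ lives in positive degrees, so its powers induce a finite filtration on each $\cS_k^+$. Therefore $\chi(X,\cG_k)=\chi(X,\cS^+_k)$ for all $k$, and $e(\cG)=e(\cS)$.

We regard $\cG$ as an $\cA$-algebra through $\cA\to\cS^+/\cI$. Each $\partial_U$ preserves every power of $\cI$. So it induces a derivation of $\cG|_U$, and (b) holds for $\cG$. The algebra $\cS^+/\cI$ is a quotient of $\cS$, and $\cG$ is generated over it by the classes of the $\partial_U^js$ in $\cI/\cI^2$. Hence (c) holds for $\cG$, using the classes of $s_1,\dots,s_a$ in $\cS^+/\cI$ and the class of $s$ in $\cI/\cI^2$.

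Let $\fq$ be the ideal of an $(n+1)$-dimensional component of $\Spec\cG$. It is homogeneous, and by (S2) it is stable under the $\partial_U$. So $\cG/\fq$ is admissible. As $s$ is a non-zero element of $\Frac\cA_V$, we have $\cI\cap\cA_V\ne0$. Thus $\fp(\cG/\fq)\supsetneq\fp_V$. We conclude by applying \eqref{eq:assoc} to $\cG$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sum}]
The sheaves of ideals of $\cA$ satisfy the ascending chain condition. By Noetherian induction on $\fp(\cS)$, Lemmas \ref{lem:end} and \ref{lem:step} show that $e(\cS)$ is a finite sum of elements of $\cE(n+1,m)$ for every admissible $\cS$. By Lemma \ref{lem:lift}, $\cA$ itself is admissible, with $a=0$. Finally, $e(\cA)=L^n$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $M=\max\{m,N(n)\}$, with $N(n)$ as in Proposition \ref{prop:curve}. Let $\mathcal V_{n,m}$ be the set of non-empty finite sums of elements of $\cE(n+1,M)$. By Theorem \ref{thm:diff}, $\cE(n+1,M)$ is a DCC set which is bounded away from zero. A bounded sum thus has a bounded number of terms, and so $\mathcal V_{n,m}$ is a DCC set.

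Since $(\cF,\D)$ is log canonical, $\D$ has no invariant component, and we are in the setting of Section \ref{s:sing}. Let $V$ be an invariant subvariety. We check that it has a section of degree at most $M$. If $V\subset\Sing(\cF,\D)$, which includes the case of a point, this is Proposition \ref{prop:sing}. If $V$ is a curve, it is Proposition \ref{prop:curve}. In all other cases it follows from (3) and \eqref{eq:AV}.

By Theorem \ref{thm:sum}, $L^n$ is a finite sum of elements of $\cE(n+1,M)$. The sum is not empty, because $L$ is nef and big.
\end{proof}

\begin{remark}
Log canonicity enters only through Lemma \ref{lem:eigen} and the absence of invariant components in $\D$. It cannot be dropped. In \cite[Example 6.1]{ST} one has $K_\cF=\cO(1)$ on $\mathbb P(1,1,r)$, and the volume is $1/r$. There the vertex is an invariant point with no section of degree less than $r$.
\end{remark}

\section{Proof of corollaries}

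\begin{proof}[Proof of Corollary \ref{cor:cot}]
The first statement is the case of the second in which $Y$ is abelian, $B=0$ and $m=1$.

Let $g$ be a rational function whose divisor, on some open set, is supported on invariant divisors and on $\lfloor\D\rfloor$. By \eqref{eq:ord}, $\frac{v(g)}gT$ is a section of $\cA_1$ there. Hence $\omega\mapsto(f^*\omega)(v)\,T$ defines a morphism $f^*\Omega^1_Y(\log B)\to\cA_1$, and so a morphism $f^*\mathrm{Sym}^m\Omega^1_Y(\log B)\to\cA_m$.

Let $V$ be as in (3) of Theorem \ref{thm:main}. The set $V\setminus\Sing(\cF,\D)$ is covered by leaves and has dimension at least two. So it contains a leaf which is not contracted by $f$. Thus there is a local regular function $\phi$ on $Y$ such that $d\phi$ has non-zero image in $\cA_V$. As $\cA_V$ is a sheaf of domains, the same holds for $(d\phi)^m$. By global generation, some global section of $\mathrm{Sym}^m\Omega^1_Y(\log B)$ has non-zero image in $\cA_V$. So (3) holds and Theorem \ref{thm:main} applies.
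\end{proof}

The next example, a variant of the classical constructions of Kodaira fibrations, shows that Corollary \ref{cor:cot} is not a consequence of boundedness or of discreteness.

\begin{example}\label{ex:unb}
Let $Y$ be a curve of genus two and let $r\ge1$. Let $C\to Y$ be a Galois cover with group $G$, with ramification index $r$ over one point and \'etale elsewhere. Such covers exist with $|G|$ arbitrarily large. Put $X=(C\times C)/G$, for the diagonal action. It is finite over $Y\times Y$, hence over an abelian variety.

Let $\cF$ be induced by one of the projections, and let $\D$ be the image of the diagonal. The map $C\times C\to X$ is \'etale in codimension one, and the diagonal is transverse to the fibres. So $(\cF,\D)$ is log canonical, $K_\cF+\D$ is nef, and
\[
(K_\cF+\D)^2=\frac{2g(C)-2}{|G|}=3-\frac1r .
\]
These volumes accumulate at $3$. For $r=1$ the volume is $2$, while $X$ is a smooth minimal surface with $K_X^2=8|G|$. These surfaces are not birationally bounded.
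\end{example}

\begin{proof}[Proof of Corollary \ref{cor:few}]
By assumption, (3) of Theorem \ref{thm:main} has to be checked only for $V=X$. This proves the first statement.

Let $f$ be a non-constant morphism from $X$ to an abelian variety. Suppose that $f$ contracts every leaf. If $\dim f(X)\le n-2$, let $V$ be a component of a general fibre. If $\dim f(X)=n-1$, let $V$ be a two-dimensional component, through a general point of $X$, of the preimage of a general curve in $f(X)$. In both cases $V$ is invariant, $2\le\dim V<n$ and $V\not\subset\Sing(\cF,\D)$, contrary to the assumption. So some leaf is not contracted. As in the previous proof, a $1$-form on the abelian variety then gives a non-zero section of $\cA_1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
Every invariant subvariety has a section of degree $m$. So the inequality follows from Theorems \ref{thm:sum} and \ref{thm:diff}.

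For sharpness, let $n\ge2$ and $X=\mathbb P(1,2,\dots,n+1)=\Proj\C[y_0,\dots,y_n]$, with $\deg y_j=j+1$. Let $\cF$ be induced by the derivation of degree one
\[
\partial y_j=y_{j+1}\quad(j<n),\qquad\partial y_n=(n+1)!\,y_0^{n+2}.
\]
On the smooth orbifold charts $\{y_j=1\}$, the induced vector fields vanish exactly where $\partial$ is proportional to $\theta$. This forces $y_0\ne0$. In the chart $\{y_0=1\}\cong\mathbb A^n$ the zero scheme is given by
\[
y_j=j!\,y_1^j\quad(2\le j\le n),\qquad y_1^{n+1}=1 .
\]
It is finite, so $K_\cF=\cO(1)$. It is reduced, so the linear part at each zero is invertible. A rank 1 foliation is log canonical if, on the index one cover, its generator has non-nilpotent linear part at every zero (\cite{MP}, see \cite[Proposition 2.1]{ST}). Thus $\cF$ is log canonical.

The derivatives of $y_0$ generate the irrelevant ideal. Hence the divisor $\{y_0=0\}\in|K_\cF|$ contains no invariant subvariety. Finally, $K_\cF^n=1/(n+1)!$.
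\end{proof}

\begin{thebibliography}{HJLL}

\bibitem[CPT]{CPT} G. Codogni, Zs. Patakfalvi and L. Tasin, \emph{Effective positivity of Hodge bundles and applications}, preprint, 2025.

\bibitem[Fan]{Fan} Z. Fan, \emph{Volumes of foliations birationally bounded by algebraically integrable families}, arXiv:2512.21932.

\bibitem[Ful]{Ful} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[GHL]{GHL} Z. Guo, B. Hu and X. L\"u, \emph{The volume of foliated surfaces with geometric genus one}, arXiv:2610.19788.

\bibitem[HJLL]{HJLL} J. Han, J. Jiao, M. Li and J. Liu, \emph{Volume of algebraically integrable foliations and locally stable families}, preprint, 2024.

\bibitem[HL]{HL} C. D. Hacon and A. Langer, \emph{On birational boundedness of foliated surfaces}, arXiv:1910.07709.

\bibitem[HMX]{HMX} C. D. Hacon, J. McKernan and C. Xu, \emph{ACC for log canonical thresholds}, Ann. of Math. 180 (2014), 523--571.

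\bibitem[LT]{LT} X. L\"u and S.-L. Tan, \emph{The Poincar\'e problem for a foliated surface}, arXiv:2404.16293.

\bibitem[L\"u]{Lu} X. L\"u, \emph{Unboundedness of foliated varieties}, 2025.

\bibitem[LZ]{LZ} X. L\"u and J. Zhang, \emph{The volume of foliations induced by hyperelliptic fibrations}, arXiv:2612.30027.

\bibitem[MP]{MP} M. McQuillan and D. Panazzolo, \emph{Almost \'etale resolution of foliations}, J. Differential Geom. 95 (2013), 279--319.

\bibitem[Pas]{Pas} A. Passantino, \emph{Numerical conditions for the boundedness of foliated surfaces}, arXiv:2412.05986.

\bibitem[Rees]{Rees} D. Rees, \emph{Izumi's theorem}, in Commutative algebra (Berkeley, 1987), Springer, 1989, 407--416.

\bibitem[Sei66]{Sei66} A. Seidenberg, \emph{Derivations and integral closure}, Pacific J. Math. 16 (1966), 167--173.

\bibitem[Sei67]{Sei67} A. Seidenberg, \emph{Differential ideals in rings of finitely generated type}, Amer. J. Math. 89 (1967), 22--42.

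\bibitem[ST]{ST} C. Spicer and L. Tasin, \emph{Rank one foliations on toroidal varieties}, arXiv:2604.08100.

\bibitem[Xu]{Xu} S. Xu, \emph{Noether-type inequalities for big divisors via control of the negative part}, arXiv:2510.08089.

\end{thebibliography}

\end{document}
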